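\documentclass[3p,number,sort&compress]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newproof{proof}{Proof}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}
\title{The Brown-Halmos Theorem for an Arbitrary Pair of Abstract Hardy Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karlovich and Shargorodsky proved a Brown-Halmos theorem for operators between
abstract Hardy spaces $H[X]$ and $H[Y]$, assuming that $X$ is separable and that
the Riesz projection is bounded on $Y$. We treat arbitrary Banach function
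spaces $X$ and $Y$. Let $U$ and $V$ be the forward and backward shifts. Every
bounded solution of the Brown-Halmos equation $VAU=A$ is uniquely the sum of a
Toeplitz operator $T_a$ and a singular operator, and
$\|a\|_{M(X,Y)}\le\|T_a\|_{\rm e}\le\|T_a\|\le\|A\|$. Whatever $Y$ is, Toeplitz
operators are characterized by their matrices if and only if $X$ is separable.
We also find a necessary and sufficient condition on the pair $(X,Y)$ for the
equation to have only Toeplitz solutions. For rearrangement-invariant spaces it
says that $X$ is separable or $L_{\exp}\not\subset Y$. Thus the equation
characterizes Toeplitz operators on $H^\infty$, but not on weak $H^p$.
\end{abstract}
\end{frontmatter}

\section{Introduction}
Let $m$ be the normalized Lebesgue measure on the unit circle $\T$. We write
$L^p:=L^p(\T,m)$, $\chi_n(t):=t^n$,
$\langle f,g\rangle:=\int_\T f\overline g\,dm$, and
$\widehat f(n):=\langle f,\chi_n\rangle$. The Riesz projection of $f\in L^1$ is
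the measurable function
\[
Pf:=\tfrac12\big(f+i\cC f+\widehat f(0)\big),
\]
where $\cC$ is the Hilbert transform (conjugation operator) on $\T$.

Throughout the paper, $X$ and $Y$ are Banach function spaces over $\T$ and $X'$
is the associate space of $X$ (see Subsection~\ref{ss:BFS}). The abstract Hardy
space and the space of pointwise multipliers are
\[
H[X]:=\{f\in X:\widehat f(n)=0\text{ for }n<0\},\qquad
M(X,Y):=\Big\{a:\|a\|_{M(X,Y)}:=\sup_{\|f\|_X\le1}\|af\|_Y<\infty\Big\}.
\]
For $a\in X'$, and in particular for $a\in M(X,Y)$, the Toeplitz operator
$T_af:=P(af)$ is defined on all of $H[X]$. We call it bounded if it belongs to
the space $\cB(H[X],H[Y])$ of bounded linear operators, and put
$\|T_a\|=\infty$ otherwise. The norm of an operator $A$ in this space is denoted
by $\|A\|$, and its distance to the compact operators by $\|A\|_{\rm e}$. We say
that $A$ has a Toeplitz matrix if, for some sequence $\{a_n\}_{n\in\Z}$,
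\begin{equation}\label{eq:matrix}
\langle A\chi_j,\chi_k\rangle=a_{k-j},\qquad j,k\ge0.
\end{equation}

Brown and Halmos \cite{BH} characterized the Toeplitz operators on $H^2$ in two
ways: by \eqref{eq:matrix}, and by the equation
\begin{equation}\label{eq:BH}
VAU=A,\qquad\text{where}\quad Uf:=\chi_1f,\quad Vf:=\chi_{-1}(f-\widehat f(0)).
\end{equation}
The shifts $U$ and $V$ are bounded on every abstract Hardy space. Each bounded
$T_a$ satisfies \eqref{eq:BH}, and \eqref{eq:BH} implies \eqref{eq:matrix}.

For the matrix characterization on $H^p$, $1<p<\infty$, see
\cite[Theorem~2.7]{BS06}. Toeplitz operators between classical Hardy spaces,
including the endpoint ones, were studied in \cite{JPS,T87}. Karlovich
\cite{K04,K17} treated reflexive spaces $X=Y$ on which $P$ is bounded, and
Le\'snik \cite{L19} treated pairs of rearrangement-invariant spaces. The most
general theorem known to us is due to Karlovich and Shargorodsky.

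\begin{theorem}[{\cite[Theorem~1.2]{KS19}}]\label{th:KS}
Assume that $X$ is separable and $P$ is bounded on $Y$. Then each
$A\in\cB(H[X],H[Y])$ satisfying \eqref{eq:matrix} equals $T_a$, where
$a\in M(X,Y)$, $\widehat a(n)=a_n$ for $n\in\Z$, and
$\|a\|_{M(X,Y)}\le\|T_a\|\le\|P\|_{\cB(Y)}\|a\|_{M(X,Y)}$.
\end{theorem}

For nonseparable $X$, the available results concern operators already known to
be Toeplitz. Le\'snik \cite[Theorem~4.3]{L19} proved the above estimates for
rearrangement-invariant $X\subset Y$ with $P$ bounded on $Y$. Karlovych and
Shargorodsky \cite[Theorem~5.2]{KS23} proved that
$\|a\|_{L^\infty}\le\|T_a\|_{\rm e}$ if $P$ is bounded on $X=Y$.

Our purpose is to drop both hypotheses of Theorem~\ref{th:KS} and to determine
exactly when each of the two characterizations is valid. Let $\I_E$ be the
indicator of a set $E$. A functional $\Lambda\in X^*$ is called \emph{singular}
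if for all $f\in X$ and $\eps>0$ there is a measurable set $E$ such that
\begin{equation}\label{eq:singular}
m(E)<\eps,\qquad \Lambda(\psi f)=\Lambda(\psi f\I_E)\quad\text{for all }\psi\in L^\infty.
\end{equation}
An operator $A\in\cB(H[X],H[Y])$ is called \emph{singular} if each functional
$f\mapsto\langle Af,\chi_k\rangle$, $k\ge0$, extends to a singular functional on
$X$. It is called \emph{absolutely continuous} if
$\langle Af_n,\chi_k\rangle\to0$ for each $k\ge0$ whenever $f_n\in H[X]$,
$\sup_n|f_n|\in X$, and $f_n\to0$ in measure. If $X$ is separable, then every
bounded operator is absolutely continuous.

\begin{theorem}\label{th:main}
Let $X$ and $Y$ be arbitrary Banach function spaces over $\T$ and let
$A\in\cB(H[X],H[Y])$.
\begin{enumerate}
\item[{\rm(a)}] If $A$ satisfies \eqref{eq:BH}, then there is a unique $a\in X'$
such that $T_a$ is bounded and $A-T_a$ is singular. This function belongs to
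$M(X,Y)$, and
\begin{equation}\label{eq:main}
\|a\|_{M(X,Y)}\le\|T_a\|_{\rm e}\le\|T_a\|\le\|A\|.
\end{equation}
\item[{\rm(b)}] One has $A=T_a$ for some $a\in M(X,Y)$ if and only if $A$ is
absolutely continuous and satisfies \eqref{eq:matrix}. In this case
$\widehat a(n)=a_n$ for $n\in\Z$.
\item[{\rm(c)}] For every $a\in M(X,Y)$, the following equality holds in
$[0,\infty]$:
\[
\sup\{\|T_b\|:|b|\le|a|\}=\sup\{\|P(af)\|_Y:f\in X,\ \|f\|_X\le1\}.
\]
\end{enumerate}
\end{theorem}

This yields the exact hypothesis and the best constant in Theorem~\ref{th:KS}.
Put
\[
\kappa(X,Y):=\sup\{\|P(af)\|_Y:\|a\|_{M(X,Y)}\le1,\ \|f\|_X\le1\}.
\]
Clearly $\kappa(X,Y)\le\|P\|_{\cB(Y)}\le\infty$, and the first inequality is an
equality if $X=Y$.

\begin{corollary}\label{co:main}
Let $Y$ be arbitrary. Every $A\in\cB(H[X],H[Y])$ with a Toeplitz matrix equals
$T_a$ for some $a\in M(X,Y)$ if and only if $X$ is separable. For all $X$, $Y$
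and all nonzero $a\in M(X,Y)$,
\[
\|a\|_{M(X,Y)}\le\|T_a\|\le\kappa(X,Y)\|a\|_{M(X,Y)},
\]
and $\kappa(X,Y)$ cannot be replaced by a smaller constant.
\end{corollary}

Without separability, a bounded operator with a Toeplitz matrix need not even
have its symbol in $M(X,Y)$, and this happens already for $X=Y$
(Theorem~\ref{th:ex1}). So \eqref{eq:BH} cannot be replaced by \eqref{eq:matrix}
as the starting point of the general theory.

We call $(X,Y)$ a \emph{Brown-Halmos pair} if every solution
$A\in\cB(H[X],H[Y])$ of \eqref{eq:BH} equals $T_a$ for some $a\in M(X,Y)$. To
describe these pairs, we use the largest lattice that $P$ maps boundedly into
$Y$ and its associate seminorm:
\[
Y_P:=\Big\{g\in L^1:\|g\|_{Y_P}:=\sup_{\|\psi\|_{L^\infty}\le1}\|P(\psi g)\|_Y<\infty\Big\},
\qquad
\|\varphi\|_{Y_P'}:=\sup_{\|g\|_{Y_P}\le1}\int_\T|\varphi g|\,dm.
\]
Optimal domains of this kind were studied for the finite Hilbert transform by
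Curbera, Okada, and Ricker \cite{COR}. If $P$ is bounded on $Y$, then $Y_P=Y$
with equivalent norms, but in general $Y_P$ may be $\{0\}$. For $h\in X$ and a
measurable set $E$, put
\begin{equation}\label{eq:nu}
\nu(h,E):=\inf\Big\{\|f_0\|_X+\sum_{j=1}^N\|\varphi_j\|_{Y_P'}\|f_j\|_X\ :\
h=f_0+\sum_{j=1}^N\varphi_jf_j\ \text{ a.e. on }E\Big\},
\end{equation}
where $N\ge0$, $f_0\in X$, $f_1,\dots,f_N\in H[X]$, and
$\varphi_1,\dots,\varphi_N\in C(\T)$.

\begin{theorem}\label{th:criterion}
Banach function spaces $X$ and $Y$ form a Brown-Halmos pair if and only if
\begin{equation}\label{eq:criterion}
\lim_{m(E)\to0}\nu(h,E)=0\quad\text{for every }h\in H[X].
\end{equation}
If $P$ is bounded on $X$, this remains true when $f_1,\dots,f_N$ in
\eqref{eq:nu} are allowed to range over $X$.
\end{theorem}

Since $\nu(h,E)\le\|h\I_E\|_X$, condition \eqref{eq:criterion} is a weakened
form of the separability of $X$. It can be made explicit for the usual classes
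of spaces. Let $L_{\exp}$ be the space of all $f$ such that $e^{c|f|}\in L^1$
for some $c>0$.

\begin{theorem}\label{th:ri}
Rearrangement-invariant Banach function spaces $X$ and $Y$ form a Brown-Halmos
pair if and only if $X$ is separable or $L_{\exp}\not\subset Y$.
\end{theorem}

Hence \eqref{eq:BH} characterizes Toeplitz operators on $H^\infty$, with no
assumption of weak-* continuity, and fails to do so on the weak Hardy spaces
$H[L^{p,\infty}]$, $1<p<\infty$. On $H[\exp L^\alpha]$ it characterizes them
exactly when $\alpha>1$.

Section~\ref{sec:prelim} contains the tools. Our treatment of singular
functionals adapts the peak function technique of Amar and Lederer \cite{AL},
which underlies Ando's Lebesgue decomposition of $(H^\infty)^*$ \cite{A78}. In
Section~\ref{sec:singular} we describe the singular solutions of \eqref{eq:BH}
and compute their norms. The key point is that they factor through $Y_P$.
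Theorems~\ref{th:main} and~\ref{th:criterion} are proved in
Section~\ref{sec:proof}. Section~\ref{sec:VLS} deals with variable Lebesgue
spaces, and Section~\ref{sec:ri} with a weighted form of Theorem~\ref{th:ri}.
Section~\ref{sec:examples} gives two examples.

\section{Preliminaries}\label{sec:prelim}
\subsection{Banach function spaces}\label{ss:BFS}
As in \cite{KS19}, we use the definition of \cite[Chap.~1]{BS88}. Thus $X$ is a
Banach space of measurable functions with continuous embeddings
$L^\infty\subset X\subset L^1$, in which $|f|\le|g|$ implies
$\|f\|_X\le\|g\|_X$, and $0\le f_n\uparrow f$ implies
$\|f_n\|_X\uparrow\|f\|_X$. Here $\|f\|_X=\infty$ for $f\notin X$. The associate
space $X'$ has the norm $\|a\|_{X'}=\sup\{\|af\|_{L^1}:\|f\|_X\le1\}$. The
subspace $X_a$ consists of the functions $f\in X$ with absolutely continuous
norm, that is, $\|f\I_{E_n}\|_X\to0$ whenever $\I_{E_n}\to0$ a.e. We need the
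following facts from \cite[Chap.~1]{BS88}.
\begin{enumerate}
\item[(F1)] If $f_n\to f$ in measure, then $\|f\|_X\le\liminf\|f_n\|_X$
(Lemma~1.5).
\item[(F2)] If $af\in L^1$ for all $f\in X$, then $a\in X'$ (Lemma~2.6). For
every measurable $f$, one has
$\|f\|_X=\sup\{\|fw\|_{L^1}:0\le w\in L^\infty,\ \|w\|_{X'}\le1\}$
(Theorem~2.7 and monotone convergence).
\item[(F3)] If $|f_n|\le|f|$, $f\in X_a$, and $f_n\to0$ in measure, then
$\|f_n\|_X\to0$ (Proposition~3.6). The space $X$ is separable if and only if
$X=X_a$ (Corollary~5.6).
\end{enumerate}

\subsection{The Riesz projection on $L^1$}
Let $\cP$ and $\cP_A$ be the sets of trigonometric and analytic polynomials. For
$g\in L^1$, the function $Pg$ is the boundary function of
$\sum_{k\ge0}\widehat g(k)z^k$. Together with Smirnov's theorem, this shows
(see \cite[Subsection~2.6]{KS19}) that for $g,y\in L^1$,
\begin{equation}\label{eq:P1}
Pg=y\iff y\in H^1\ \text{ and }\ \widehat y(k)=\widehat g(k)\text{ for all }k\ge0.
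\end{equation}
By Kolmogorov's theorem \cite[Chap.~III, Section~2]{G06}, $P$ is of weak type
$(1,1)$. Hence, by (F1),
\begin{equation}\label{eq:P2}
g_n\to g\text{ in }L^1\quad\Longrightarrow\quad\|Pg\|_Y\le\liminf_{n\to\infty}\|Pg_n\|_Y.
\end{equation}
The maps $g\mapsto\chi_{-n}P(\chi_ng)$ are of weak type $(1,1)$ uniformly in
$n$, and they fix any given element of $\cP$ for large $n$. Therefore
\begin{equation}\label{eq:P3}
\chi_{-n}P(\chi_ng)\to g\text{ in measure as }n\to\infty,\qquad g\in L^1.
\end{equation}
It follows from \eqref{eq:P3} and (F1) that $\|g\|_Y\le\|g\|_{Y_P}$. If $P$ is
bounded on $Y$, then also $\|g\|_{Y_P}\le\|P\|_{\cB(Y)}\|g\|_Y$. By definition,
$|g_1|\le|g_2|$ implies $\|g_1\|_{Y_P}\le\|g_2\|_{Y_P}$.

\subsection{Outer functions and limits in abstract Hardy spaces}
We identify functions in $H^1$ with their analytic extensions to the unit disk
$\D$. If $0\le w\in X$ and $\log w\in L^1$, then the outer function with modulus
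$w$ and value $\exp\int_\T\log w\,dm$ at the origin belongs to $H[X]$ (see
\cite[Chap.~II]{G06}). In particular,
\begin{equation}\label{eq:outer}
\text{for all $f\in X$ and $\eps>0$ there is $h\in H[X]$ with $|h|=|f|+\eps$.}
\end{equation}
Note also that $H[X]$ is invariant under multiplication by $H^\infty$.

\begin{lemma}\label{le:closed}
Let $\{y_n\}$ be bounded in $H[Y]$ and let $\widehat{y_n}(k)\to c_k$ for each
$k\ge0$. Then there is $y\in H[Y]$ with $\widehat y(k)=c_k$ for $k\ge0$ and
$\|y\|_Y\le\liminf\|y_n\|_Y$.
\end{lemma}
\begin{proof}
The sequence is bounded in $H^1$, so it converges locally uniformly in $\D$ to
$y(z):=\sum_kc_kz^k$. For $W\in H^\infty$ and $0<r<1$,
\[
\int_\T|(yW)(rt)|\,dm(t)=\lim_{n\to\infty}\int_\T|(y_nW)(rt)|\,dm(t)
\le\|W\|_{Y'}\liminf_{n\to\infty}\|y_n\|_Y.
\]
Taking $W=1$, we see that $y\in H^1$. Now let $0\le w\in L^\infty$,
$\|w\|_{Y'}\le1$, and let $W$ be outer with $|W|=w+\eps$. Letting $r\to1$ and
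then $\eps\to0$, we get $\|yw\|_{L^1}\le\liminf\|y_n\|_Y$. It remains to apply
(F2).
\qed
\end{proof}

\begin{lemma}\label{le:approx}
For each $f\in H[X]$ there are $f_n\in H^\infty$ with $|f_n|\le|f|$ and
$f_n\to f$ in measure. An absolutely continuous operator that vanishes on
$\cP_A$ is zero.
\end{lemma}
\begin{proof}
Let $w_n$ be the outer function with modulus $\min\{1,n/|f|\}$. Then
$w_n(0)\to1$ by dominated convergence, and
$\|1-w_n\|_{L^2}^2\le2-2w_n(0)$. Thus one can take $f_n=w_nf$. The Fej\'er means
of a function in $H^\infty$ lie in $\cP_A$ and converge to it boundedly and in
measure. So an operator as in the lemma vanishes on $H^\infty$, and then on
$H[X]$ by the first assertion.
\qed
\end{proof}

\subsection{Singular functionals}
Singular functionals form a linear space. If $\Lambda$ is singular and
$\psi\in L^\infty$, then $f\mapsto\Lambda(\psi f)$ is singular. By
\eqref{eq:singular} and (F3), singular functionals vanish on $X_a$. The
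Yosida-Hewitt theorem \cite[Sections~1--2]{YH} says that every element of
$(L^\infty)^*$ is the sum of integration against an $L^1$ function and a
singular functional. We recall how its standard extension to $X$ follows.

\begin{lemma}\label{le:YH}
For each $\Lambda\in X^*$ there is $a\in X'$ such that the functional
$\Lambda_s(f):=\Lambda(f)-\int_\T af\,dm$ is singular.
\end{lemma}
\begin{proof}
Let $F\in X$, $F\ge1$. Applying the Yosida-Hewitt theorem to
$\psi\mapsto\Lambda(\psi F)$, we find a function $a_F$ with $a_FF\in L^1$ and
sets $E$ of arbitrarily small measure such that $\Lambda(f)=\int_\T a_Ff\,dm$
for all $f\in F\cdot L^\infty$ vanishing on $E$. Since
$L^\infty\subset F\cdot L^\infty$, the functions $a_F$ and $a:=a_1$ agree off
sets of arbitrarily small measure, and hence a.e. Taking $F=|f|+1$ for
$f\in X$, we conclude that $a\in X'$ by (F2) and that $\Lambda_s$ satisfies
\eqref{eq:singular}.
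\qed
\end{proof}

\begin{lemma}\label{le:peak}
Let $\Lambda\in X^*$ be singular and let $f\in X$. There are $v_n\in H^\infty$
such that $|v_n|\le1$, $|1-v_n|\le1$, $v_n\to0$ a.e., and
\[
\Lambda(\psi v_nf)\to\Lambda(\psi f)\quad\text{for all }\psi\in L^\infty.
\]
\end{lemma}
\begin{proof}
Let $E_n$ satisfy \eqref{eq:singular} with $\eps=n^{-4}$. The function
$G_n:=n(\I_{E_n}+i\cC\I_{E_n})\in H^2$ has nonnegative real part in $\D$, and
$\|G_n\|_{L^2}^2\le2n^{-2}$. Put $v_n:=G_n/(1+G_n)$. Then
$|v_n|\le\min\{1,|G_n|\}$ and $|1-v_n|\le1$. Since
$\sum_n\|v_n\|_{L^2}^2<\infty$, we have $v_n\to0$ a.e. Finally,
$|1-v_n|\le1/n$ on $E_n$, so
$|\Lambda(\psi(1-v_n)f)|\le\|\Lambda\|\,\|\psi\|_{L^\infty}\|f\|_X/n$.
\qed
\end{proof}

\begin{corollary}\label{co:both}
An operator that is both singular and absolutely continuous is zero.
\end{corollary}
\begin{proof}
Fix $f\in H[X]$ and $k\ge0$, and apply Lemma~\ref{le:peak} to a singular
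extension of the $k$th coefficient functional of the operator $A$ in question.
Then $\langle Af,\chi_k\rangle=\lim_n\langle A(v_nf),\chi_k\rangle=0$.
\qed
\end{proof}

\section{Singular solutions of the Brown-Halmos equation}\label{sec:singular}
\subsection{Generating functionals}
We say that $\Lambda\in X^*$ \emph{generates} $A\in\cB(H[X],H[Y])$ if
\begin{equation}\label{eq:generate}
\langle Af,\chi_k\rangle=\Lambda(\chi_{-k}f),\qquad f\in H[X],\ k\ge0.
\end{equation}
By \eqref{eq:P1}, a bounded Toeplitz operator $T_a$ is generated by
$f\mapsto\int_\T af\,dm$. In particular, it is absolutely continuous and
$\langle T_a\chi_j,\chi_k\rangle=\widehat a(k-j)$.

\begin{lemma}\label{le:generate}
An operator $A\in\cB(H[X],H[Y])$ satisfies \eqref{eq:BH} if and only if it is
generated by some $\Lambda\in X^*$.
\end{lemma}
\begin{proof}
Equation \eqref{eq:BH} means that
$\langle A(\chi_1f),\chi_{k+1}\rangle=\langle Af,\chi_k\rangle$ for $f\in H[X]$
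and $k\ge0$, so it follows from \eqref{eq:generate}. Conversely, this identity
shows that \eqref{eq:generate} consistently defines a linear functional on the
increasing union of the subspaces $\chi_{-k}H[X]$. It is bounded because
$|\langle Af,\chi_k\rangle|\le\|1\|_{Y'}\|A\|\,\|\chi_{-k}f\|_X$, and the
Hahn-Banach theorem extends it to $X$.
\qed
\end{proof}

\subsection{Operators generated by singular functionals}
\begin{theorem}\label{th:singular}
A singular functional $\Lambda\in X^*$ generates an operator
$A\in\cB(H[X],H[Y])$ if and only if there is $c\ge0$ such that
\begin{equation}\label{eq:sing-bound}
|\Lambda(\varphi f)|\le c\|\varphi\|_{Y_P'}\|f\|_X,\qquad\varphi\in C(\T),\ f\in H[X].
\end{equation}
In this case the least such $c$ is $\|A\|$. Moreover, for each $f\in H[X]$ there
is $g\in Y_P$ such that $Af=Pg$ and
\begin{equation}\label{eq:local}
\|g\I_\gamma\|_Y\le\|A\|\liminf_{n\to\infty}\|v_nf\I_\gamma\|_X
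\quad\text{for every open arc }\gamma,
\end{equation}
where $v_n$ are the functions given by Lemma~\ref{le:peak} for $\Lambda$ and $f$.
\end{theorem}
\begin{proof}
Fix $f\in H[X]$ and let $\mu$ be the complex measure with
$\Lambda(\varphi f)=\int_\T\varphi\,d\mu$ for $\varphi\in C(\T)$.

Suppose that $\Lambda$ generates a bounded operator $A$. Let $\varphi\in\cP$ be
of order $N$, and put
\[
f_n:=\varphi v_nf\in\chi_{-N}H[X],\qquad r_n:=\sum_{k=-N}^{-1}\widehat{f_n}(k)\chi_k.
\]
Then $f_n-r_n\in H[X]$. Since $f_n\to0$ in $L^1$, we have $r_n\to0$ uniformly.
By Lemma~\ref{le:peak}, for $k\ge0$,
\[
\langle A(f_n-r_n),\chi_k\rangle
=\Lambda(\chi_{-k}\varphi v_nf)-\Lambda(\chi_{-k}r_n)
\to\int_\T\chi_{-k}\varphi\,d\mu.
\]
By Lemma~\ref{le:closed}, these limits are the Fourier coefficients of some
$y_\varphi\in H[Y]$ with $\|y_\varphi\|_Y\le\|A\|\liminf\|f_n\|_X$. For
$\varphi=1$ we have $y_1=Af$, and the measure $d\mu-y_1\,dm$ has vanishing
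Fourier coefficients of all nonnegative indices. By the F.~and M.~Riesz
theorem, $d\mu=g\,dm$ with $g\in L^1$. Now \eqref{eq:P1} gives
$y_\varphi=P(\varphi g)$. Thus $Af=Pg$ and
\begin{equation}\label{eq:Pphig}
\|P(\varphi g)\|_Y\le\|A\|\liminf_{n\to\infty}\|\varphi v_nf\|_X
\le\|A\|\,\|\varphi\|_{L^\infty}\|f\|_X,\qquad\varphi\in\cP.
\end{equation}
If $\varphi_l$ are the Fej\'er means of $\psi\in L^\infty$, then
$\|\varphi_l\|_{L^\infty}\le\|\psi\|_{L^\infty}$ and $\varphi_lg\to\psi g$ in
$L^1$. So \eqref{eq:Pphig} and \eqref{eq:P2} yield
$\|g\|_{Y_P}\le\|A\|\,\|f\|_X$. This proves \eqref{eq:sing-bound} with
$c=\|A\|$.

Next, replace $\varphi$ by $\chi_l\varphi$ in \eqref{eq:Pphig} and let
$l\to\infty$. By \eqref{eq:P3} and (F1),
\[
\|\varphi g\|_Y\le\|A\|\liminf_{n\to\infty}\|\varphi v_nf\|_X.
\]
As $g\in Y$, both sides are continuous in $\varphi$ with respect to the uniform
norm, so the inequality holds for all $\varphi\in C(\T)$. Letting
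$0\le\varphi\uparrow\I_\gamma$, we obtain \eqref{eq:local}.

Conversely, assume \eqref{eq:sing-bound}. The set
$D:=\{g\,dm:\|g\|_{Y_P}\le c\|f\|_X\}$ is absolutely convex and bounded in
$C(\T)^*$. By \eqref{eq:sing-bound} and the bipolar theorem, $\mu$ lies in its
weak-* closure. Since $C(\T)$ is separable, $\mu$ is the weak-* limit of a
sequence $g_n\,dm\in D$. Then $Pg_n\in H[Y]$, $\|Pg_n\|_Y\le c\|f\|_X$, and
$\langle Pg_n,\chi_k\rangle\to\Lambda(\chi_{-k}f)$ for $k\ge0$.
Lemma~\ref{le:closed} provides a function $Af\in H[Y]$ satisfying
\eqref{eq:generate} and $\|Af\|_Y\le c\|f\|_X$. It depends linearly on $f$ by
\eqref{eq:generate}.
\qed
\end{proof}

\section{Proofs of the main results}\label{sec:proof}
\subsection{The lower estimate}
As in \cite{BH,BS06,L19,KS19}, we recover the symbol by conjugating with
$\chi_n$. We pass to the limit in measure, which requires no assumption on $Y$.

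\begin{lemma}\label{le:lower}
If $a\in X'$ and $T_a$ is bounded, then $a\in M(X,Y)$ and
$\|a\|_{M(X,Y)}\le\|T_a\|_{\rm e}$.
\end{lemma}
\begin{proof}
Let $K:H[X]\to H[Y]$ be compact and let $h\in H[X]$. By \eqref{eq:P3} and
compactness, there are $n_1<n_2<\dots$ and $y\in Y$ such that
$\chi_{-n_j}P(\chi_{n_j}ah)\to ah$ and $K(\chi_{n_j}h)\to y$ a.e. The functions
$y_j:=\chi_{-n_j}(T_a-K)(\chi_{n_j}h)$ satisfy
\[
\|y_j\|_Y\le\|T_a-K\|\,\|h\|_X,\qquad y_j+\chi_{-n_j}y\to ah\quad\text{a.e.}
\]
Since $\|N^{-1}\sum_{j=1}^N\chi_{-n_j}\|_{L^2}=N^{-1/2}$, the means
$N^{-1}\sum_{j=1}^Ny_j$ converge to $ah$ in measure. By (F1),
$\|ah\|_Y\le\|T_a-K\|\,\|h\|_X$. In view of \eqref{eq:outer}, this inequality
extends from $H[X]$ to $X$. It remains to take the infimum over $K$.
\qed
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
(a) Let $\Lambda$ generate $A$, and let $a$ and $\Lambda_s$ be as in
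Lemma~\ref{le:YH}. Fix $f\in H[X]$ and take the functions $v_n$ given by
Lemma~\ref{le:peak} for $\Lambda_s$ and $f$. Then
$\|A((1-v_n)f)\|_Y\le\|A\|\,\|f\|_X$ and, for $k\ge0$,
\[
\langle A((1-v_n)f),\chi_k\rangle
=\int_\T\chi_{-k}(1-v_n)af\,dm+\Lambda_s(\chi_{-k}(1-v_n)f)\to\widehat{af}(k).
\]
By Lemma~\ref{le:closed} and \eqref{eq:P1}, we have $P(af)\in H[Y]$ and
$\|P(af)\|_Y\le\|A\|\,\|f\|_X$. Thus $\|T_a\|\le\|A\|$, and
Lemma~\ref{le:lower} completes the proof of \eqref{eq:main}. The operator
$A-T_a$ is generated by $\Lambda_s$, so it is singular. If $T_b$ is bounded and
$A-T_b$ is singular too, then $T_{a-b}=0$ by Corollary~\ref{co:both}. Hence all
Fourier coefficients of $a-b$ vanish.

(b) Necessity and the formula for $a_n$ were noted after \eqref{eq:generate}.
Let $A$ be absolutely continuous and satisfy \eqref{eq:matrix}. Then $VAU-A$ is
absolutely continuous and vanishes on $\cP_A$, so \eqref{eq:BH} holds by
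Lemma~\ref{le:approx}. For the function $a$ from part~(a), the operator $A-T_a$
is singular and absolutely continuous. It is zero by Corollary~\ref{co:both}.

(c) If $b=a\psi$ with $|\psi|\le1$, then $T_bh=P(a\cdot\psi h)$ and
$\|\psi h\|_X\le\|h\|_X$. This gives the inequality ``$\le$''. Conversely, for
$f\in X$ take $h$ as in \eqref{eq:outer} and put $b:=af/h$. Then $|b|\le|a|$,
$P(af)=T_bh$, and $\|h\|_X\le\|f\|_X+\eps\|1\|_X$. Letting $\eps\to0$ gives
``$\ge$''.
\qed

\subsection{Proof of Corollary~\ref{co:main}}
The estimates and the optimality of $\kappa(X,Y)$ follow from
Lemma~\ref{le:lower} and Theorem~\ref{th:main}(c). If $X$ is separable, then all
bounded operators are absolutely continuous by (F3), and
Theorem~\ref{th:main}(b) applies.

Let $X$ be nonseparable. By \eqref{eq:outer}, the image of $H[X]$ under the
continuous map $h\mapsto|h|$ spans $X$. Hence $H[X]$ is nonseparable, and there
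is a nonzero $\ell\in H[X]^*$ vanishing on $\cP_A$. The nonzero operator
$f\mapsto\ell(f)\chi_0$ has the zero matrix, so it is not a Toeplitz operator.
\qed

\subsection{Proof of Theorem~\ref{th:criterion}}
By the proof of Theorem~\ref{th:main}(a), Lemma~\ref{le:generate}, and
Corollary~\ref{co:both},
\begin{equation}\label{eq:reduction}
\begin{gathered}
\text{$(X,Y)$ is a Brown-Halmos pair if and only if}\\
\text{no singular functional generates a nonzero bounded operator.}
\end{gathered}
\end{equation}

\emph{Sufficiency.} Assume \eqref{eq:criterion}, and let a singular functional
$\Lambda$ generate a bounded operator $A$. By Theorem~\ref{th:singular},
\eqref{eq:sing-bound} holds with some $c$. Fix $h\in H[X]$ and $k\ge0$, and take
$v_n$ from Lemma~\ref{le:peak} for $\Lambda$ and $h$. By Egorov's theorem, there
is a set $E$ of arbitrarily small measure off which $v_n\to0$ uniformly. For any
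representation as in \eqref{eq:nu}, the function
$r:=h-f_0-\sum_j\varphi_jf_j\in X$ vanishes on $E$, so $\|v_nr\|_X\to0$. Since
$v_nf_j\in H[X]$ for $j\ge1$, we have
\[
|\Lambda(\chi_{-k}v_nh)|\le\|\Lambda\|\,\|f_0\|_X
+c\sum_{j=1}^N\|\varphi_j\|_{Y_P'}\|f_j\|_X+\|\Lambda\|\,\|v_nr\|_X.
\]
Letting $n\to\infty$ and taking the infimum, we obtain
$|\langle Ah,\chi_k\rangle|\le\max\{\|\Lambda\|,c\}\,\nu(h,E)$. Hence $A=0$ by
\eqref{eq:criterion}.

\emph{Necessity.} Suppose that $h\in H[X]$, $m(E_n)<2^{-n}$, and
$\nu(h,E_n)\ge\delta>0$ for all $n$. Put $G_n:=\bigcup_{l\ge n}E_l$. The function
$\nu(\cdot,E)$ is a seminorm on $X$ that increases with $E$. Therefore
$\nu_\infty(f):=\lim_n\nu(f,G_n)$ is a seminorm, $\nu_\infty(h)\ge\delta$, and
\[
\nu_\infty(f)\le\|f\I_{G_n}\|_X\quad(f\in X,\ n\ge1),\qquad
\nu_\infty(\varphi f)\le\|\varphi\|_{Y_P'}\|f\|_X\quad(\varphi\in C(\T),\ f\in H[X]).
\]
By the Hahn-Banach theorem, there is a linear functional $\Lambda$ on $X$ with
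$|\Lambda|\le\nu_\infty$ and $\Lambda(h)=\nu_\infty(h)$. The first inequality
shows that $\Lambda$ is bounded and $\Lambda(f)=\Lambda(f\I_{G_n})$ for all $f$
and $n$. So $\Lambda$ is singular. By the second inequality and
Theorem~\ref{th:singular}, it generates a bounded operator $A$, and
$\langle Ah,\chi_0\rangle\ge\delta$.

\emph{The case $P\in\cB(X)$.} Allowing $f_j\in X$ can only decrease $\nu$, so
only sufficiency needs proof. By \cite[Theorem~3.7 and Lemma~2.1]{KS19}, the
boundedness of $P$ on $X$ implies that $L^\infty\subset X_a$ and that $\cP$ is
dense in $X_a$. Let a singular $\Lambda$ generate $A$, and put
$\Lambda_1:=\Lambda\circ P$. For $\varphi\in\cP$ and $f\in X$ we have
$P(\varphi f)-\varphi Pf\in\cP$, and therefore
\[
\Lambda_1(\varphi f)=\Lambda(\varphi Pf).
\]
Hence $\Lambda_1$ generates $A$ and, by the density of $\cP$ in $C(\T)$,
satisfies \eqref{eq:sing-bound} for all $f\in X$ with
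$c=\|A\|\,\|P\|_{\cB(X)}$. It vanishes on $\cP$, and thus on $L^\infty$. So it is
singular: take $E=\{|f|>n\}$ with large $n$ in \eqref{eq:singular}. The proof of
sufficiency now applies to $\Lambda_1$ with $f_j\in X$.
\qed

\subsection{Local conditions}
Let $\Sigma(X)$ be the complement of the union of all open arcs $\gamma$ such
that $f\I_\gamma\in X_a$ for every $f\in X$. This is the closed set of points
near which $X$ is nonseparable.

\begin{theorem}\label{th:local}
If every $g\in Y_P$ vanishes a.e. on $\Sigma(X)$, then $(X,Y)$ is a
Brown-Halmos pair. The converse holds provided that there is $F\in X$ with
\begin{equation}\label{eq:F}
\|F\I_\gamma\|_X\ge1\quad\text{for every open arc $\gamma$ meeting }\Sigma(X).
\end{equation}
\end{theorem}
\begin{proof}
Let a singular functional generate $A$, let $f\in H[X]$, and let $g\in Y_P$ be
as in Theorem~\ref{th:singular}. By \eqref{eq:local} and (F3), $g=0$ a.e. off
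$\Sigma(X)$. If $g$ also vanishes a.e. on $\Sigma(X)$, then $Af=Pg=0$. In view
of \eqref{eq:reduction}, this proves the first assertion.

Now assume \eqref{eq:F}, and let $\|g\|_{Y_P}\le1$ and
$\beta:=\int_{\Sigma(X)}|g|\,dm>0$. Take $h\in H[X]$ with $|h|=|F|+1$ and a
sequence $\{t_n\}_{n\ge1}\subset\Sigma(X)$ all of whose tails are dense in
$\Sigma(X)$. Given $\delta\in(0,1)$, let $\gamma_n$ be the open arc of measure
$2^{-n}\delta$ centered at $t_n$, and let $E:=\bigcup_n\gamma_n$. For any
representation as in \eqref{eq:nu},
\[
1\le\|h\I_{\gamma_n}\|_X\le\|f_0\|_X+\sum_{j=1}^N\sup_{\gamma_n}|\varphi_j|\,\|f_j\|_X.
\]
As the $\varphi_j$ are continuous, it follows that
$1\le\|f_0\|_X+\sum_j|\varphi_j(t)|\,\|f_j\|_X$ for all $t\in\Sigma(X)$.
Integrating against $|g|$ over $\Sigma(X)$, we get
$\beta\le\beta\|f_0\|_X+\sum_j\|\varphi_j\|_{Y_P'}\|f_j\|_X$. Thus
$\nu(h,E)\ge\min\{1,\beta\}$, while $m(E)\le\delta$. So \eqref{eq:criterion}
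fails.
\qed
\end{proof}

\section{Applications to variable Lebesgue spaces}\label{sec:VLS}
For a measurable exponent $p:\T\to[1,\infty]$, the Banach function space
$L^{p(\cdot)}$ is defined by the norm
\[
\|f\|_{L^{p(\cdot)}}:=\inf\{\lambda>0:\varrho(f/\lambda)\le1\},\qquad
\varrho(f):=\int_{\{p<\infty\}}|f(t)|^{p(t)}dm(t)+\|f\I_{\{p=\infty\}}\|_{L^\infty}.
\]
It is separable exactly when $p$ is essentially bounded (see
\cite[Chap.~2]{CF13}). Thus, by Corollary~\ref{co:main}, the representation
$A=T_a$ and the lower estimate in \cite[Theorem~5.3]{KS19} hold without the
log-H\"older condition imposed there on the target exponent. To treat unbounded
$p$, let $\Sigma_p$ be the closed set of all $t\in\T$ such that $p$ is
essentially unbounded on every open arc containing $t$.

\begin{theorem}
Let $p:\T\to[1,\infty]$ be measurable and let $Y$ be a Banach function space.
Then $(L^{p(\cdot)},Y)$ is a Brown-Halmos pair if and only if every $g\in Y_P$
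vanishes a.e. on $\Sigma_p$. If $q:\T\to[1,\infty)$ is measurable and bounded,
then $(L^{p(\cdot)},L^{q(\cdot)})$ is a Brown-Halmos pair if and only if
$m(\Sigma_p)=0$.
\end{theorem}
\begin{proof}
Let $X=L^{p(\cdot)}$. If $p$ is essentially bounded on an arc $\gamma$, then
$f\I_\gamma\in X_a$ for all $f\in X$ by dominated convergence. Hence
$\Sigma(X)\subset\Sigma_p$.

Let $\gamma_1,\gamma_2,\dots$ be those members of a countable base of open arcs
that meet $\Sigma_p$. If $\gamma_j\cap\{p=\infty\}$ has positive measure, let
$F_j$ be its indicator. Otherwise choose $D_j\subset\gamma_j$ of positive measure
on which $j\le p<\infty$, and put
$F_j:=(2^{-j}/m(D_j))^{1/p(\cdot)}\I_{D_j}$. In both cases
$\varrho(F_j/\lambda)>1$ for $\lambda<1/2$, so $\|F_j\|_X\ge1/2$. Moreover,
$\varrho(\sup_jF_j)\le\sum_j2^{-j}+1\le2$. Thus $F:=2\sup_jF_j$ belongs to $X$,
and $\|F\I_\gamma\|_X\ge1$ for every open arc $\gamma$ meeting $\Sigma_p$. It
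follows that $\Sigma(X)=\Sigma_p$ and that \eqref{eq:F} holds. The first
assertion is now a case of Theorem~\ref{th:local}.

If $q$ is bounded, then $L^s\subset L^{q(\cdot)}$ continuously for some
$s\in(1,\infty)$. Since $P$ is bounded on $L^s$, we have
$1\in(L^{q(\cdot)})_P$, and the second assertion follows.
\qed
\end{proof}

\section{Applications to weighted rearrangement-invariant spaces}\label{sec:ri}
\subsection{An arbitrary target space}
Let $m_f(\lambda):=m\{|f|>\lambda\}$, and let $f^*$ be the non-increasing
rearrangement of $f$. A Banach function space $X$ is rearrangement-invariant if
$\|f\|_X$ depends only on $m_f$. In that case $m_g\le m_f$ implies
$\|g\|_X\le\|f\|_X$ (see \cite[Chap.~2, Section~4]{BS88}). If $w>0$, $w\in X$,
and $1/w\in X'$, then the norm $\|fw\|_X$ defines a Banach function space $X(w)$,
which is isometric to $X$.

\begin{theorem}\label{th:weighted}
Let $X$ be rearrangement-invariant, let $w$ be as above, and let $Y$ be any
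Banach function space. Then $(X(w),Y)$ is a Brown-Halmos pair if and only if $X$
is separable or $Y_P=\{0\}$.
\end{theorem}
\begin{proof}
Sufficiency follows from Theorem~\ref{th:local}. Let $X$ be nonseparable. By
(F3), there are $f\in X$ and sets $R_n$ decreasing to a null set such that
$\|f\I_{R_n}\|_X>1$ for all $n$. Let $\{\gamma_j\}$ be a countable base of open
arcs. Since $\|f\I_{R_n\setminus R_l}\|_X\uparrow\|f\I_{R_n}\|_X$ as
$l\to\infty$, we can choose $n_1<n_2<\dots$ so that the disjoint sets
$D_j:=R_{n_j}\setminus R_{n_{j+1}}$ satisfy
\[
m(D_j)\le m(\gamma_j),\qquad\|f\I_{D_j}\|_X>1.
\]
Let $F_j\ge0$ be supported in $\gamma_j$ and have the same distribution function
as $f\I_{D_j}$. For $F:=\sup_jF_j$ we have $m_F\le\sum_jm_{F_j}\le m_f$, so
$F\in X$. Also, $\|F\I_\gamma\|_X>1$ for every nonempty open arc $\gamma$. Hence
$\Sigma(X(w))=\T$, and $F/w$ satisfies \eqref{eq:F} in $X(w)$. By
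Theorem~\ref{th:local}, $(X(w),Y)$ can be a Brown-Halmos pair only if
$Y_P=\{0\}$.
\qed
\end{proof}

For $1<p<\infty$ and a Muckenhoupt weight $w\in A_p(\T)$, the projection $P$ is
bounded on the weighted Lorentz space $L^{p,\infty}(w)$
\cite[Theorem~6.3]{KS19}. This space is nonseparable, so \eqref{eq:BH} has
non-Toeplitz solutions on $H[L^{p,\infty}(w)]$. For $1\le q<\infty$, both
characterizations hold on $H[L^{p,q}(w)]$ for every weight $w$ admitted above,
with no Muckenhoupt condition.

\subsection{Proof of Theorem~\ref{th:ri}}
By Theorem~\ref{th:weighted}, it suffices to show that a rearrangement-invariant
space $Y$ has $Y_P\ne\{0\}$ if and only if $L_{\exp}\subset Y$. Recall that
$f\in L_{\exp}$ exactly when $f^*(x)\le C\log(e/x)$ on $(0,1)$ for some $C$
\cite[Chap.~4, Section~6]{BS88}.

By Zygmund's theorem \cite[Chap.~III, Section~2]{G06}, $P$ is bounded from
$L^\infty$ to $L_{\exp}$. Inclusions between Banach function spaces are
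continuous \cite[Chap.~1, Theorem~1.8]{BS88}. So $L_{\exp}\subset Y$ implies
$1\in Y_P$.

Conversely, if $Y_P\ne\{0\}$, then $\I_E\in Y_P$ for some $E$ with $0<m(E)<1$.
Hence $\cC\I_E\in Y$. By the Stein-Weiss theorem \cite{SW}, the distribution
function of $\cC\I_E$ depends only on $m(E)$. Thus $\cC\I_\gamma\in Y$ for the
arc $\gamma=\{e^{i\theta}:0<\theta<\theta_0\}$ with $\theta_0=2\pi m(E)$. Since
\[
(\cC\I_\gamma)(e^{i\theta})=\frac1\pi\log\left|\frac{\sin(\theta/2)}{\sin((\theta-\theta_0)/2)}\right|,
\]
we have $(1+|\cC\I_\gamma|)^*(x)\ge c\log(e/x)$ for some $c>0$. Therefore
$L_{\exp}\subset Y$.
\qed

\section{Two examples}\label{sec:examples}
\subsection{A Toeplitz matrix with an unbounded symbol}
\begin{theorem}\label{th:ex1}
There are a Banach function space $X$, a bounded operator $A$ on $H[X]$, and a
function $b\in H^2$ with $b\notin L^\infty=M(X,X)$ such that
$\langle A\chi_j,\chi_k\rangle=\widehat b(k-j)$ for all $j,k\ge0$.
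\end{theorem}
\begin{proof}
For $n\ge1$, let $\gamma_n$ be an arc of measure $4^{-n}$, and put
$E_n:=\{t\in\T:t^n\in\gamma_n\}$ and $d\mu_n:=4^n\I_{E_n}dm$. The probability
measure $\mu_n$ is invariant under rotation by $2\pi/n$, so $\mu_n\to m$ in the
weak-* topology. Define $X$ by
\[
\|f\|_X:=\|f\|_{L^1}+\sup_n\|f\|_{L^2(\mu_n)}.
\]
Let $\operatorname{LIM}$ be a Banach limit. For $f\in X$ and $\varphi\in C(\T)$,
the Cauchy-Schwarz inequality gives
$|\operatorname{LIM}_n\int\varphi f\,d\mu_n|\le\|\varphi\|_{L^2}\|f\|_X$. Hence
the formula
$\int\varphi\,Qf\,dm=\operatorname{LIM}_n\int\varphi f\,d\mu_n$ defines a bounded
linear operator $Q:X\to L^2$, and $Qf=f$ for continuous $f$.

Let $G:=\bigcup_nE_n$, so that $m(G)\le1/3$. Put $w:=2^{-\sum_nn\I_{E_n}}$ on
$G$. Off $G$, let $w\ge1$ be square integrable and essentially unbounded. Then
$\log w\in L^1$, and we let $b\in H^2$ be outer with $|b|=w$. Since
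$|b|\le2^{-n}$ on $E_n$, we have $\|bg\|_X\le(\|b\|_{L^2}+1)\|g\|_{L^2}$. Thus
$Af:=b\,P(Qf)$ is bounded on $H[X]$, and $A\chi_j=b\chi_j$ for $j\ge0$.
\qed
\end{proof}

\subsection{Dependence on the target space}
The next example shows that condition \eqref{eq:criterion} cannot, in general,
be replaced by a condition on $X$ and the supports of the functions in $Y_P$.

\begin{theorem}
For each $p\in(1,\infty)$ there is a Banach function space $X$ such that, for
$r\in(1,\infty)$, the pair $(X,L^r)$ is a Brown-Halmos pair if and only if $r>p$.
\end{theorem}
\begin{proof}
Let $\cD_n$ be the partition of $\T$ into $2^n$ dyadic arcs, and let
$\cD:=\bigcup_{n\ge0}\cD_n$. Choose inductively pairwise disjoint closed nowhere
dense sets $E_I\subset I$, $I\in\cD$, with $0<m(E_I)\le m(I)^4$. Put
\[
x_I(f):=\frac{m(I)^2}{m(E_I)}\int_{E_I}|f|\,dm,\qquad
s_J(f):=\sup_{\mathcal A}\Big(\sum_{I\in\mathcal A}x_I(f)^p\Big)^{1/p},
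\]
where $\mathcal A$ runs over the families of pairwise disjoint dyadic subarcs of
$J\in\cD$. The norm $\|f\|_X:=\|f\|_{L^1}+s_\T(f)$ defines a Banach function
space. Let $Y=L^r$, and denote the conjugate exponents by $p'$ and $r'$.

Let $r\le p$. The function $F:=\sum_Im(I)^{1/p-2}\I_{E_I}$ is integrable and has
$x_I(F)=m(I)^{1/p}$, so $F\in X$. Take $h\in H[X]$ with $|h|=F+1$. Let $E$ be the
union of the sets $E_I$ with $I\in\cD_n$, $n\ge n_0$. For any representation as
in \eqref{eq:nu} and any such $I$,
\[
2^{-n/p}\le x_I(h)\le x_I(f_0)+\sum_{j=1}^N\sup_I|\varphi_j|\,x_I(f_j).
\]
Multiply by $2^{-n/p'}$, sum over $I\in\cD_n$, apply H\"older's inequality, and
let $n\to\infty$. This gives
$1\le\|f_0\|_X+\sum_j\|\varphi_j\|_{L^{p'}}\|f_j\|_X$. Since
$\|\varphi\|_{L^{p'}}\le\|\varphi\|_{L^{r'}}\le\|P\|_{\cB(L^r)}\|\varphi\|_{Y_P'}$,
we get $\nu(h,E)\ge1/\|P\|_{\cB(L^r)}$. As $m(E)\to0$ when $n_0\to\infty$,
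condition \eqref{eq:criterion} fails.

Let $r>p$. Let a singular functional generate $A$, and let $f$, $g$, $v_n$ be as
in Theorem~\ref{th:singular}. For $J\in\cD_l$,
\[
\|v_nf\I_J\|_X\le\|v_nf\|_{L^1}+\sum_{I\in\cD,\ I\supsetneq J}x_I(v_nf)+s_J(f).
\]
The first two terms on the right tend to zero as $n\to\infty$. So
\eqref{eq:local} gives $\|g\I_J\|_{L^r}\le\|A\|s_J(f)$. Since
$\sum_{J\in\cD_l}s_J(f)^p\le\|f\|_X^p$, H\"older's inequality yields
\[
\|g\|_{L^1}\le2^{-l/r'}\sum_{J\in\cD_l}\|g\I_J\|_{L^r}
\le2^{l(1/p'-1/r')}\|A\|\,\|f\|_X\to0\quad\text{as }l\to\infty.
\]
Hence $Af=Pg=0$, and $(X,L^r)$ is a Brown-Halmos pair by \eqref{eq:reduction}.
\qed
\end{proof}

\end{document}
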